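\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\Sh{\Sigma_h}
\def\mh{\mathfrak{m}_{_H}}
\def\mb{\mathfrak{m}_{_B}}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\Vol{\operatorname{Vol}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\ep{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Hawking mass of nearly round CMC surfaces]{A Penrose inequality for the Hawking mass of nearly round CMC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a sphere of constant mean curvature bound a compact $3$-manifold with nonnegative scalar curvature. We prove that its Hawking mass is nonnegative if its intrinsic metric is close to a round one. If the manifold has an interior horizon, the Hawking mass satisfies the sharp Penrose inequality. No stability is assumed, and the closeness assumption cannot be dropped. When the integral of the squared mean curvature is at most $16\pi/3$, the horizon is connected and the first Betti number vanishes, the inequality holds for every intrinsic metric.
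\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a $2$-sphere in a Riemannian $3$-manifold, with induced metric $g$, area $4\pi r_o^2$ and constant mean curvature $H_o>0$. Its Hawking mass is
$$ \mh(\Sigma)=\frac{r_o}{2}(1-\tau^2),\qquad \tau=\frac12 r_oH_o . $$
Christodoulou and Yau \cite{CY} showed that $\mh(\Sigma)\ge0$ if $\Sigma$ is stable and the ambient scalar curvature is nonnegative. Miao, Wang and Xie \cite{MWX} asked whether stability can be replaced by the assumptions that $\Sigma$ bounds a compact region and that $g$ is nearly round.

Throughout, $\Omega$ is a compact, connected, orientable $3$-manifold with nonnegative scalar curvature and $\p\Omega=\Sigma\cup\Sh$. The mean curvature $H_o$ is taken with respect to the outward normal. The horizon $\Sh$ is either empty or a minimal surface which has least area among the surfaces enclosing it. We write $|\Sh|=4\pi r_h^2$. The Bartnik mass $\mb(\Sigma)$ \cite{Bartnik} is the infimum of the masses of asymptotically flat manifolds with nonnegative scalar curvature, boundary data $(g,H_o)$, and no closed minimal surfaces.

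The main theorem of \cite{MWX}, which improves \cite{MX}, states that if $g$ has positive Gauss curvature, then
\be\label{eq-MWX}
\tau^2+\frac{r_h}{r_o}\le\theta^2,\qquad \mb(\Sigma)\le\mh(\Sigma)+\frac{r_o}{2}(\theta^2-1).
\ee
Here $\theta^3-\frac32\zeta_g\tau\theta^2=1$, and $\zeta_g$ measures the distance from $g$ to a round metric. Since $\theta>1$ unless $g$ is round, positivity of $\mh(\Sigma)$ was deduced there only when a horizon, or the Bartnik mass, is large compared with $\zeta_g$. We show that near round metrics $\theta$ can be replaced by $1$ in the first inequality. This is optimal, as spheres in Schwarzschild manifolds give equality.

Let $g_*$ be the unit round metric. For a function $\phi$ on $S^2$, let $\phi_\ell$ be its component in the spherical harmonics of degree $\ell$, and let $|\phi_\ell|$ be the $L^2$ norm of that component. We call $g$ \emph{$(j,\ep_0)$-round} if $r_o^{-2}g$ is isometric to $e^{2\phi}g_*$ with $\phi_1=0$ and $\|\phi\|_{C^j}\le\ep_0$. In that case we set
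$$ \|\phi\|_{1/2}^2=\sum_{\ell\ge2}\ell\,|\phi_\ell|^2 . $$
By uniformization and a M\"obius transformation, every metric sufficiently close to a round one in $C^{j+1}$ is $(j,\ep_0)$-round.

\begin{thm}\label{thm-positive}
There are absolute constants $j$ and $\ep_*>0$ such that the following holds if $g$ is $(j,\ep_*)$-round.
\begin{enumerate}
\item[a)] If $\Sh=\emptyset$, then $\mh(\Sigma)\ge0$, with equality only if $\Omega$ is a round Euclidean ball.
\item[b)] If $\Sh$ is connected and $b_1(\Omega)=0$, then $\mh(\Sigma)\ge\sqrt{|\Sh|/16\pi}$.
\end{enumerate}
\end{thm}

This will follow from two results. The first is our main theorem. It places no restriction on the topology of $\Omega$ or on the number of components of $\Sh$.

\begin{thm}\label{thm-main}
There is an absolute integer $j$ such that for every $\tau_0\in(0,1)$ there are $\ep_0,c,C>0$ with the following property. Suppose $\tau\ge\tau_0$ and $g$ is $(j,\ep_0)$-round.
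\begin{enumerate}
\item[a)] If $\Sh=\emptyset$, then $\tau^2\le1-c\|\phi\|_{1/2}^2$.
\item[b)] If $\Sh\ne\emptyset$, then
$$ \tau^2+\frac{r_h}{r_o}\le1-c\|\phi\|_{1/2}^2 . $$
\item[c)] $\mb(\Sigma)\le\mh(\Sigma)+Cr_o\|\phi\|_{1/2}^2$.
\end{enumerate}
\end{thm}

The second needs no assumption on $g$.

\begin{thm}\label{thm-small}
Suppose $\Sh$ is nonempty and connected, $b_1(\Omega)=0$, and $\tau^2\le\frac13$. Then $\tau^2+r_h/r_o\le1$.
\end{thm}

\begin{remark}
Some closeness assumption is needed in Theorem \ref{thm-positive}. Among metrics of positive Gauss curvature, $\tau$ is unbounded (Proposition \ref{prop-example}).
\end{remark}

\begin{remark}
For round $g$, a) and b) are due to Miao \cite{Miao02,Miao09} and Shi--Tam \cite{ST}. For other metrics, the earlier upper bounds on $\tau$ that we know of all exceed $1$. Shi and Tam \cite{ST} give $\tau\le\frac1{8\pi r_o}\int_\Sigma H_E$, where $H_E$ is the mean curvature of the Euclidean isometric embedding. Hijazi, Montiel and Zhang \cite{HMZ} give $\tau\le r_o\lambda_1$, where $\lambda_1$ is the first Dirac eigenvalue. By the inequalities of Minkowski and B\"ar \cite{Bar}, both right sides are larger than $1$ unless $g$ is round. Lu and Miao \cite{LM} extended \cite{ST} to manifolds with a horizon, in terms of weighted total mean curvatures.
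\end{remark}

\begin{remark}
Upper bounds for $\mb(\Sigma)$ were also obtained in \cite{LS,CCMM,CM,MP,CH}. The error terms in \eqref{eq-MWX} and in the estimate of Miao and Piubello \cite{MP} are of first order in their measures of roundness, while the one in c) is of second order. Part c) is a by-product of our construction. For data near the Euclidean sphere, second order estimates are due to Wiygul \cite{Wiygul}.
\end{remark}

\begin{remark}
Our results have two limitations. The integer $j$ is large and we do not compute it, so \eqref{eq-MWX} still applies to many metrics that we do not reach. Also, if $\Sh$ is disconnected or $b_1(\Omega)\neq0$, we do not know whether $\ep_0$ can be taken independent of $\tau_0$.
\end{remark}

Attaching an extension of mass $m$ to $\Omega$ and applying the Riemannian Penrose inequality \cite{Bray01,HI} gives $\mh\ge r_h/2-(m-\mh)$. We build an extension for which the loss $m-\mh$ is quadratic in $\phi$. We then show that the deficit $m-r_h/2$ in the Penrose inequality is larger than this loss, whatever the geometry of $\Omega$ is. The tools are the harmonic function inequality of Bray, Kazaras, Khuri and Stern \cite{BKKS} and Bray's conformal flow \cite{Bray01}. The idea of discarding the set where harmonic coordinates degenerate is due to Dong and Song \cite{DS}. Dong \cite{Dong} used the conformal flow to prove stability of the Penrose inequality, and Lee \cite{Lee} studied harmonically flat ends of small mass. What we add is a second order estimate with explicit constants.

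Section \ref{sec-ext} constructs the extension. Section \ref{sec-multi} bounds multipole moments by the mass. Theorem \ref{thm-main} is proved in Section \ref{sec-main}. Section \ref{sec-app} contains the proofs of Theorems \ref{thm-small} and \ref{thm-positive}, and the example.

\section{A harmonically flat extension}\label{sec-ext}

Let $g_E$ be the Euclidean metric and $r=|x|$. For a degree $\ell$ we write
$$ k=2\ell+1,\qquad \mu=\ell(\ell+1),\qquad N=\mu+1 , $$
and for $\ell\ge2$,
$$ \lambda=\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)},\qquad c_\ell=\frac{\mu-2}{4N}. $$
For $\tau\in(0,1]$, put
$$ s=\frac{1-\tau}{1+\tau},\qquad J=N-3\tau^2,\qquad S=k+3\tau,\qquad \Phi=J+\tau S=N+k\tau . $$
In the Schwarzschild metric $(1+s/r)^4g_E$, the unit sphere has area radius $(1+s)^2$, mean curvature $2\tau(1+s)^{-2}$ and Hawking mass $2s$. Define
\be\label{eq-kappa}
\kappa_\ell(s)=\frac{(\mu-2)\left(2\tau S\Phi+(1-\tau^2)J\right)}{4J^2},\qquad q^0_\ell=\frac{(1+s)J}{2\Phi}\,\phi_\ell .
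\ee
For $\ell\ge2$ and $\tau\in[\tau_0,1]$, $\kappa_\ell$ is comparable to $\ell$ and $|q_\ell^0|$ is comparable to $|\phi_\ell|$.

\begin{prop}\label{prop-ext}
Let $\tau\in[\tau_0,1]$. Let $e^{2\phi}g_*$ be a smooth metric of area $4\pi$, with $\phi_1=0$ and $\|\phi\|_{H^4}$ small. Then there are an embedding $X:S^2\to\R^3$ with $\|X-\mathrm{id}\|_{C^3}\le C\|\phi\|_{H^4}$, and a positive harmonic function $U$ on its exterior $E$, with the following properties. The boundary of $(E,U^4g_E)$ has metric $(1+s)^4e^{2\phi}g_*$ and mean curvature $2\tau(1+s)^{-2}$, and $E$ is foliated by mean convex spheres. Near infinity,
$$ U=1+\frac m{2r}+\sum_{\ell\ge1}q_\ell\, r^{-\ell-1}, $$
where the spherical harmonics $q_\ell$ and the mass $m$ satisfy
\begin{gather}
|q_\ell-q_\ell^0|\le C\ell^C\|\phi\|_{H^4}^2\qquad (1\le\ell\le\|\phi\|_{H^4}^{-1}),\label{eq-q}\\
2\pi(m-2s)=\sum_{\ell\ge2}\kappa_\ell(s)|q_\ell^0|^2+O(\|\phi\|_{H^4}^3).\label{eq-m}
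\end{gather}
\end{prop}

\begin{proof}
A pair $(X,U\circ X)\in H^5\times H^4$ determines $U$, with $U\to1$ at infinity. The induced metric and the mean curvature $H$ depend smoothly on this pair, in $H^4\times H^3$. We linearize at $X=\mathrm{id}$, $U=1+s/r$. Let the variations be $fx+\xi$, with $\xi$ tangential, and $(1+s)\sum\hat q_\ell r^{-\ell-1}$. From
\be\label{eq-H}
HU^3=H_EU+4\p_\nu U
\ee
one finds that the metric and the mean curvature vary by
$$ (1+s)^4\big(2(\tau f+2\hat q)g_*+\mathcal L_\xi g_*\big),\qquad (1+s)^{-2}\sum_\ell(Jf_\ell-2S\hat q_\ell). $$
Take $\xi$ orthogonal to the conformal Killing fields. Since $S^2$ has no transverse trace-free tensors, the trace-free part of the first expression determines $\xi$, and is arbitrary. What remains is a $2\times2$ system in each degree, with determinant $-2\Phi\ne0$. So the linearization is an isomorphism, and the inverse function theorem gives $(X,U)$, depending smoothly on $\phi$. To first order,
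\be\label{eq-first}
f_\ell=\frac S\Phi\phi_\ell,\qquad \hat q_\ell=\frac J{2\Phi}\phi_\ell .
\ee
Green's formula expresses $q_\ell$ as an integral over $X(S^2)$ of the Cauchy data of $U$ against harmonic polynomials, so \eqref{eq-q} follows. The dilates of $X(S^2)$ are mean convex because $\tau\ge\tau_0$. The solution is smooth: if $(X,U\circ X)\in H^{n+1}\times H^n$, the Gauss equation for the conformal immersion $X$ gives $U\circ X\in H^{n+1}$, and then \eqref{eq-H} gives $H_E\in H^n$ and $X\in H^{n+2}$.

It remains to compute the Hessian of $m-\mh$. By rotation invariance it is diagonal in $\ell$, and $\phi_0$ is of second order. Integrating \eqref{eq-H} gives
$$ H\int U^3d\sigma_E=\int H_EU\,d\sigma_E-8\pi m . $$
If this identity is used to define a constant $H$ for arbitrary $(X,U)$, then $m-\mh$ has a critical point at the Schwarzschild sphere. Hence only the first order terms \eqref{eq-first} matter.

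So take the graph $r=1+f$ and $U=1+s/r+(1+s)\hat q\,r^{-\ell-1}$, with $f=2S\hat q/J$ of degree $\ell\ge2$. On the graph, $U/(1+s)=1+w+w_2+\cdots$, where
$$ w=\hat q-\tfrac{1-\tau}2f,\qquad w_2=\tfrac{1-\tau}2f^2-(\ell+1)f\hat q . $$
The area element is $(1+f)^2+\frac12|\nabla f|^2+\cdots$. Also $H_E=2+(\mu-2)f+\cdots$ and $\int H_E\,d\sigma_E=8\pi+\mu\int f^2+\cdots$. Therefore, to second order,
\begin{align*}
\frac{8\pi(\mh-m)}{(1+s)^2}=\int_{S^2}\Big\{&\Big(\frac{\mu+2}4(1+\tau^2)-\tau\mu\Big)f^2+2(1-\tau)w_2\\
&+3(1-\tau^2)w^2+\big(4-(\mu+2)\tau\big)fw\Big\}.
\end{align*}
Substituting $f=2S\hat q/J$, the right side becomes $-4\kappa_\ell(s)|\hat q|^2$. This proves \eqref{eq-m}.
\end{proof}

The deficit in the Penrose inequality will be bounded below in terms of constants $\Lambda_\ell$, which we now compare with $\kappa_\ell$. For $s\in[0,1)$ and $\ell\ge2$, let $\omega=\frac1k\sum_{i=0}^{k-1}s^i$ and
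\be\label{eq-Y}
Y=\frac{1-s}k\Big(\frac{x^2}\lambda+\lambda sy^2+2s\omega xy\Big)+\frac{s(x-y)^2}{c_\ell},
\ee
where
\be\label{eq-xy}
x=\frac1{c_\ell}+\frac{\lambda+s\omega}k,\qquad y=\frac1{c_\ell}-\frac{\omega+\lambda^{-1}}k .
\ee
Then $0<y<x$. These values maximize $(x-sy)^2/Y$, and they give
\be\label{eq-Lambda}
\Lambda_\ell(s):=\frac{(x-sy)^2}{Y}=\frac{k(1-s)+c_\ell(\lambda+2s\omega+s/\lambda)}{1/\lambda+2s\omega+\lambda s+c_\ell(1-s)(1-s\omega^2)/k}.
\ee
In particular, $\Lambda_\ell(0)=k\lambda$.

\begin{lemma}\label{lem-alg}
There are $c,C>0$, depending on $\tau_0$, such that $(1+c)\kappa_\ell\le\Lambda_\ell\le Ck$ for all $\ell\ge2$ and $\tau\in[\tau_0,1]$.
\end{lemma}

\begin{proof}
As $\ell\to\infty$, $\Lambda_\ell/k\to\tau$ and $\kappa_\ell/k\to\tau/2$, uniformly on $[\tau_0,1]$. So it suffices to prove $\Lambda_\ell>\kappa_\ell$ for each $\ell$ and each $\tau\in(0,1]$.

Let $\ell=2$. Using $\omega\ge s^2$ in the last term of the denominator of \eqref{eq-Lambda}, we have
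\begin{gather*}
\Lambda_2\ge\frac{n_1}{d_1}:=\frac{1230-1033s+12(s^2+s^3+s^4+s^5)}{41+1338s+84(s^2+s^3+s^4)+78s^5+6s^6},\\
\kappa_2=\frac{n_2}{d_2}:=\frac{24+12s-13s^2-8s^3-s^4}{2(1+5s+s^2)^2}.
\end{gather*}
Expanding,
\begin{align*}
n_1d_2-n_2d_1=(1-s)^2\big(&1476-7118s+12533s^2+15964s^3+10920s^4\\
&+5184s^5+1368s^6+162s^7+6s^8\big).
\end{align*}
This is positive, since $7118^2<4\cdot1476\cdot12533$.

Let $\ell\ge3$, so that $k\ge7$ and $N\ge13$. Put $b_0=\mu c_\ell$, and define $\nu$ by $(1-\tau)\omega=1-\tau\nu$. Since $\omega\le\frac{1+s}2$, we have $\nu\ge\frac2{1+\tau}$. The identities $b_0(\lambda+\lambda^{-1}+2)=N$ and $b_0(\lambda-\lambda^{-1})=k$ give
$$ \frac{\Lambda_\ell}{c_\ell}=\frac{A+2kN\tau}{A+B},\quad A=N-k\tau-2b_0\tau\nu,\quad B=\frac{2b_0c_\ell\tau(1-s\omega^2)}k , $$
with $A+B>0$. As $s\omega^2\ge1-2\tau\nu$ and $c_\ell\le\frac14$, we have $B\le b_0\tau^2\nu/k$.

Next write $\kappa_\ell/c_\ell=1+\tau V$. Using $k^2=4N-3$,
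\begin{gather*}
J^2V=2kN^2+(13N^2-3N)\tau+6kN\tau^2+(3N-9)\tau^3,\\
J^2\big((N-k\tau)V-2kN\big)=\tau\Phi\big(5N^2+3N-(21N-9)\tau^2\big).
\end{gather*}
In particular $V\ge2k$, so $(1+\tau V)/k\le0.16\,V$. Hence
\begin{align*}
(A+B)\frac{\Lambda_\ell-\kappa_\ell}{c_\ell}&=2kN\tau-A\tau V-B(1+\tau V)\\
&\ge\frac{N\tau^2}{J^2}\Big[\frac{3.68\,b_0}{1+\tau}\big(2kN+(13N-3)\tau\big)-(5N+3)\Phi\Big].
\end{align*}
For $N\ge13$ one has $3.68\,b_0\ge(5N+3)/8.1$. Finally,
$$ 2kN+(13N-3)\tau>8.1(1+\tau)(N+k\tau). $$
Indeed, this holds at $\tau=0$ and $\tau=1$ when $k\ge7$, and the right side is convex in $\tau$.
\end{proof}

\section{Mass and multipole moments}\label{sec-multi}

Given a small $\delta>0$, we write $A\lesssim B$ or $A=O^*(B)$ if $|A|\le C\delta^{-C'}B$. The exponent $C'$ is always absolute.

Let $(M,\gamma)$ be a smooth, complete, orientable, asymptotically flat $3$-manifold with one end, nonnegative scalar curvature $R$, and empty or minimal boundary. Assume its end is $\cE=\{r>1\}$, on which $\gamma=W_+^4g_E$ with $W_+$ positive and harmonic:
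$$ W_+=1+\frac m{2r}+\sum_{\ell\ge1}q^+_\ell r^{-\ell-1}. $$
We say $M$ is \emph{capped} if, in addition, the following hold.
\begin{itemize}
\item $\p M=\emptyset$, and $M\setminus\cE$ contains a second copy $\cC$ of $\{r>1\}$, compactified by a point $o$ at infinity.
\item On $\cC$, $\gamma=W_-^4g_E$, where $W_-=\frac br+\sum_{\ell\ge1}q^-_\ell r^{-\ell-1}$ is harmonic and $0<W_-\le W_+$.
\item There is a positive harmonic function $\cG$ on $M\setminus\{o\}$ equal to $W_-/W_+$ on $\cE$ and to $W_+/W_-$ on $\cC$.
\end{itemize}
For numbers $\alpha,\beta\ge0$, define
$$ Q_\ell(\alpha,\beta;\rho,b)=\frac1k\Big(\rho^k\big(\lambda^{-1}\alpha^2+\lambda\beta^2\big)+2b^k\alpha\beta\Big). $$

\begin{prop}\label{prop-multi}
Let $0<\delta<1/100$ and $m\le10$. Let $\alpha_\ell,\beta_\ell$ be spherical harmonics of degree $\ell$, for $2\le\ell\le1/\delta$. In the capped case, assume $b+m\ge\delta^3$ and put $d=|q_1^-|$. Otherwise put $\beta_\ell=0$ and $d=0$.
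\begin{enumerate}
\item[(i)] $|q_1^+|\lesssim m^{3/5}$. On $\{r\ge1+\delta\}$, $W_+=1+O^*(m^{1/3})$, and in the capped case $W_-=b/r+O^*(m^{1/3}+d)$.
\item[(ii)] One has
\begin{align*}
\sum_\ell\big(\langle\alpha_\ell,q_\ell^+\rangle+\langle\beta_\ell,q_\ell^-\rangle\big)\le{}&\Big(2\pi m\sum_\ell Q_\ell(|\alpha_\ell|,|\beta_\ell|;1+3\delta,b)\Big)^{1/2}\\
&+O^*(m^{3/5}+d^2)\sum_\ell(|\alpha_\ell|+|\beta_\ell|).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
By the Poisson formula, $|q^\pm_\ell|\lesssim1$ for $\ell\le1/\delta$, and $W_\pm\lesssim1$ on $\{r\ge1+\delta/4\}$. So we may assume that $m+d$ is below a large fixed power of $\delta$. We also assume $m>0$; otherwise replace $m$ in the estimates by an arbitrarily small positive number.

In the capped case, now $\delta^3/2\le b\le1+m/2$. In the coordinates $y=b^2x/r^2$ on $\cC\cup\{o\}$, we have $\gamma=\hat W^4g_E$, with
$$ \hat W=\frac{rW_-}b=1+\sum_{\ell\ge1}\frac{q_\ell^-}b\Big(\frac{|y|}{b^2}\Big)^\ell . $$
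By the Poisson formula again, $W_+^{\pm1}$, $\hat W^{\pm1}$ and their derivatives are $O^*(1)$ where $r\ge1+\delta/4$. We call the parts of $\cE$ and $\cC\cup\{o\}$ where $r\ge1+\delta$ the \emph{cores}.

\medskip
\noindent\underline{Step 1.} We control harmonic coordinates on the cores. Let $M_{ext}$ be the exterior region of $M$ \cite[Lemma 4.1]{HI}. Its boundary consists of minimal spheres, each of area at most $16\pi m^2$ by \cite{HI}. By the monotonicity formula, they do not meet $\{r\ge1+\delta/2\}$ in $\cE$ or in $\cC\cup\{o\}$. Let $F=(u^1,u^2,u^3)$ be harmonic on $M_{ext}$, asymptotic to $x$, with Neumann boundary condition. By \cite[Theorem 1.2]{BKKS},
\be\label{eq-BKKS}
\int_{M_{ext}}\Big(\frac{|\nabla^2u^i|^2}{|\nabla u^i|}+R|\nabla u^i|\Big)dV\le16\pi m .
\ee
Put $G^{ij}=\langle\nabla u^i,\nabla u^j\rangle$. Let $\mathfrak f=\min\{|G-I|,\frac12\}$ at points of $M_{ext}$ where $dF$ preserves orientation, and $\mathfrak f=\frac12$ on the rest of $M$. Since $\det G=0$ on $\p M_{ext}$ and where the orientation changes, $\mathfrak f$ is locally Lipschitz. By \eqref{eq-BKKS}, $\int_M|\nabla\mathfrak f|^2\le Cm$.

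Consider $\cE$ first. Hardy's inequality for $|\nabla u^i|^{1/2}-1$, together with interior estimates on dyadic annuli, gives $|\nabla^nu^i|\lesssim r^{1-n}$ for each fixed $n\ge1$. Interpolating with \eqref{eq-BKKS},
$$ |\nabla^nu^i|\lesssim r^{1-n}(m/r)^{1/3}\qquad(2\le n\le4) $$
on the core. Hence $|G-I|$, $r^2|\Ric|$ and $r^3|\nabla\Ric|$ are $O^*((m/r)^{1/3})$ there. For a scalar flat metric $W^4g_E$,
\be\label{eq-Ric}
\Ric=W^2\,(\text{trace-free part of }\p^2W^{-2}).
\ee
The third derivatives of a function are linear combinations of the first derivatives of its trace-free Hessian. Integrating from infinity gives $|\p^n(W_+-1)|\lesssim r^{-n}(m/r)^{1/3}$ for $n\le2$, and then $|dF-I|\lesssim(m/r)^{1/3}$. After adding a constant, $F=x+O^*(m^{1/3})$ on $\{1+\delta\le r\le10\}$. By the maximum principle, $|F|\le3.5$ in the whole region of $M_{ext}$ inside $\{r=3\}$. The energy of $F$ in that region is a boundary integral, so it is at most $C$.

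Now consider $\cC$. The flux of $\cG$ through its level sets is $4\pi b$. So for regular values $t$,
$$ \int_{\{\cG=t\}}\mathfrak f\,|\nabla\cG|=\int_{\{\cG<t\}}\langle\nabla\mathfrak f,\nabla\cG\rangle\le C\sqrt{mt}. $$
Average this over $t\in[t_0,2t_0]$, with $t_0$ a large power of $1/\delta$. These level sets are small spheres around $o$, so $\mathfrak f\lesssim\sqrt m$ somewhere on the core of $\cC$. Thus this core lies in $M_{ext}$. Interior estimates and interpolation give $G-I$, $\nabla^nu^i$ ($2\le n\le4$), $\Ric$ and $\nabla\Ric$ all $O^*(m^{1/3})$ there. We have $\hat W(0)=1$, $|\p\hat W(0)|\lesssim d$ and $\Delta\hat W=0$. So \eqref{eq-Ric} yields $\hat W=1+O^*(m^{1/3}+d)$ in $C^2$. Hence, in $C^1$,
$$ F=F(o)+\mathsf Oy+O^*(m^{1/3}+d)\quad\text{for some }\mathsf O\in O(3). $$

To locate $F(o)$, apply the divergence theorem to $(1-2\mathfrak f)(F\nabla\cG-\cG\nabla F)$ between the spheres $\{r=2\}$ in $\cE$ and in $\cC$. The interior term is $O^*(\sqrt m)$. Up to $O^*(m^{1/3}+d)$, the flux is $\pm4\pi bF(o)$ through the sphere in $\cC$, and zero through the sphere in $\cE$, where $F$ and $\cG$ are close to $x$ and $b/r$. Therefore $F(o)=O^*(m^{1/3}+d)$.

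\medskip
\noindent\underline{Step 2.} We test $G$ against tensors on $\R^3$. Let $\eta=m^{1/4}$ and $\chi=\min\{1,(2-\mathfrak f/\eta)_+\}$. Then $\chi=1$ on the cores. Near the support of $\chi$, we use $z=F$ as local coordinates, with derivatives $\p$ and volume form $dz$. Functions on $\R^3$ are pulled back by $F$. On $\{\mathfrak f\le2\eta\}$,
$$ \int|\p G|^2+R\le Cm,\qquad\int|\p\chi|^2\le Cm^{1/2},\qquad\int|\p\chi||\p G|\le Cm^{3/4}. $$
The part of this set inside $\{r=3\}$ has volume at most $C$, by the energy bound.

Below, test functions $\varphi$ are smooth, with $|\p^n\varphi|\lesssim(1+|z|)^{-3-n}$ for the finitely many $n$ needed. We use two facts. First,
\be\label{eq-degree}
\int\chi\varphi\,dz=\int_{\R^3}\varphi+O^*(m^{1/4})\quad\text{for such $\varphi$ that are }O^*(|z|^{-4}).
\ee
To see this, write $\varphi=\varphi_0+\operatorname{div}Y$, with $\varphi_0$ supported in $\{|z|>4\}$ and $Y$ in $\{|z|<6\}$. The map $F$ covers $\{|z|>4\}$ exactly once, and $|\int\chi\operatorname{div}Y|\le\int|\p\chi||Y|\lesssim m^{1/4}$. Second, moving the derivative from $\varphi$ to $\chi$ gives
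\be\label{eq-null}
\int\chi\,(\p_aG\,\p_b\varphi-\p_bG\,\p_a\varphi)\,dz=O^*(m^{3/4}).
\ee
Harmonicity of $F$ and the Bochner formula give
\be\label{eq-Bochner}
\begin{gathered}
\p_iG^{ij}=\tfrac12\p_j\tr G+O(\eta|\p G|),\qquad \Delta_\gamma G^{ij}=2\Ric^{ij}+O(|\p G|^2),\\
\Delta_\gamma\log\det G=2R+O(|\p G|^2).
\end{gathered}
\ee

For a symmetric tensor $T$, set $\cI(T)=\int\chi\,\p_lG^{ij}\p_lT_{ij}\,dz$. Write $\approx$ for equality up to $O^*(m^{5/8})$. Let $T$ be supported in $\{|z|\le2\}$, with derivatives $O^*(1)$. Decompose it by Fourier transform as
$$ T=T^{TT}+\mathcal L_Zg_E+hg_E, $$
with $T^{TT}$ trace-free and divergence-free. Then $T^{TT}$, $\p Z$ and $h$ arise from $T$ by smooth multipliers of degree zero, so they are test functions.

By the last equation in \eqref{eq-Bochner} and an integration by parts,
$$ \cI(hg_E)\approx\int\chi\langle\nabla\log\det G,\nabla h\rangle\,dV\approx0 . $$
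By \eqref{eq-null}, the first equation in \eqref{eq-Bochner}, and \eqref{eq-null} again,
$$ \cI(\mathcal L_Zg_E)\approx2\int\chi\,\p_iG^{ij}\Delta Z_j\approx\int\chi\,\p_j\tr G\,\Delta Z_j\approx\cI\big((\operatorname{div}Z)g_E\big)\approx0 . $$
For the remaining part, let $\Gamma[T]^i_{ab}=\frac12(\p_aT_{ib}+\p_bT_{ia}-\p_iT_{ab})$. Then
$$ \Gamma[G]\cdot\Gamma[T]=\tfrac34\p_lG^{ij}\p_lT_{ij}-\tfrac12\p_aG^{ib}\p_bT_{ia}. $$
For $T^{TT}$, the last term is negligible by \eqref{eq-null}, and $\|\Gamma[T^{TT}]\|_{L^2}^2=\frac34\|\p T^{TT}\|_{L^2}^2$. Since $\Gamma[G]^i=\nabla^2u^i+O(\eta|\p G|)$, \eqref{eq-BKKS} gives $\int\chi|\Gamma[G]|^2\le48\pi m(1+C\eta)$. By the Cauchy--Schwarz inequality and \eqref{eq-degree}, we conclude
\be\label{eq-I}
\cI(T)\le(64\pi m)^{1/2}\|\p T^{TT}\|_{L^2(\R^3)}+O^*(m^{5/8}).
\ee

\medskip
\noindent\underline{Step 3.} Take $T_{ij}=\sigma z_iz_j$, where $\sigma$ is supported in the interior of the images of the cores. The Fourier transform of $T$ is $-\p^2\hat\sigma$. That of $T^{TT}$ at $\xi$ is $-|\xi|^{-2}$ times the trace-free Hessian of $\hat\sigma(|\xi|\,\cdot)$ on $S^2$. For a unit spherical harmonic, the trace-free Hessian has squared norm $\mu(\mu-2)/2$. So
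\be\label{eq-TT}
\|\p T^{TT}\|^2_{L^2}=\tfrac12\sum_\ell\mu(\mu-2)\langle\sigma_\ell,(-\Delta)^{-1}\sigma_\ell\rangle .
\ee
Apply \eqref{eq-degree} to a bump function that equals $1$ on the support of $\sigma$ and is supported in the images of the cores. It shows that the points outside the cores with $F\in\operatorname{supp}\sigma$ have $\chi$-weighted volume $O^*(m^{1/4})$. They contribute $O^*(m^{5/8})$ to $\cI(T)$. On the cores we integrate by parts and use \eqref{eq-Bochner}, \eqref{eq-Ric} and Step 1. This gives
$$ \cI(T)=4\int\sigma\varrho+O^*(m^{5/8}+d^2), $$
where $\varrho=r^2\p_r^2W_+$ on the outer core, and $\varrho=(|y|^2\p^2_{|y|}\hat W)\circ\mathsf O^{-1}$ on the inner core. With \eqref{eq-I} and \eqref{eq-TT},
\be\label{eq-sigma}
\int\sigma\varrho\le\Big(2\pi m\sum_\ell\mu(\mu-2)\langle\sigma_\ell,(-\Delta)^{-1}\sigma_\ell\rangle\Big)^{1/2}+O^*(m^{3/5}+d^2).
\ee

Normalize $\sum(|\alpha_\ell|+|\beta_\ell|)=1$ and let $\rho=1+3\delta$. Place on the spheres $|z|=\rho$ and $|z|=b^2/\rho$ single layers whose densities, per unit solid angle, are respectively
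$$ \sum_\ell\frac{\rho^{\ell+1}\alpha_\ell}{(\ell+1)(\ell+2)},\qquad\sum_\ell\frac{b\rho^\ell\,\beta_\ell\circ\mathsf O^{-1}}{\ell(\ell-1)} . $$
Let $\sigma$ be their convolution with a radial mollifier of radius $\delta^{10}$. Since $\varrho$ is harmonic, $\int\sigma\varrho$ equals the left side of (ii). Mollification does not increase the energies in \eqref{eq-sigma}. Two unit layers of the same degree at radii $\rho_2\le\rho_1$ have mutual energy at most $\rho_2^\ell\rho_1^{-\ell-1}/k$. So the $\ell$th term in \eqref{eq-sigma} is at most $Q_\ell(|\alpha_\ell|,|\beta_\ell|;\rho,b)$, which proves (ii).

Finally, use only the outer layer, with $\ell=1$. Then $\mu-2=0$, and \eqref{eq-sigma} gives $|q_1^+|\lesssim m^{3/5}$.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

If $\phi=0$, then a) and b) are contained in \cite{Miao02,ST,Miao09}, and c) holds because a Schwarzschild exterior can be attached. So assume $\ep:=\|\phi\|_{L^2}>0$. Put
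$$ \delta=\ep^{\eta_0},\qquad L=\delta^{-1/2}. $$
The absolute constant $\eta_0>0$ is chosen so small that each of the finitely many quantities $O^*(\ep^{1/100})$ below tends to zero with $\ep$. Then $j$ is chosen so large that, by interpolation,
\be\label{eq-interp}
\|\phi\|_{H^4}\le\delta^{-1}\ep,\qquad\sum_{\ell>L}\ell|\phi_\ell|^2\le\ep^3 .
\ee
Note that $\ep^2\le\|\phi\|_{1/2}^2\lesssim\ep^2$. Terms $o(1)$ tend to zero with $\ep$, uniformly in $\Omega$, $\tau$ and $\ell\le L$. Sums over $\ell$ run from $2$ to $L$.

\medskip
\noindent\underline{Step 1.} We reduce the theorem to a lower bound on the Penrose deficit. If $\tau>1$, replace $\tau$ by $1$ in what follows. This only lowers the mean curvature of the extension, so the gluing remains valid, and the conclusion below is then a contradiction. Scale so that $r_o=(1+s)^2$; then $\mh(\Sigma)=2s$. Let $(E,U^4g_E)$ be given by Proposition \ref{prop-ext}. It is an admissible extension, so c) follows from \eqref{eq-m} and \eqref{eq-interp} once $\tau\le1$ is known.

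Glue $E$ to $\Omega$. Because of the mean convex foliation, $\Sh$ still has least area among the surfaces enclosing it. We smooth the corner by Miao's method \cite{Miao02}, with a Neumann condition on $\Sh$ for the conformal correction. This gives smooth metrics with nonnegative scalar curvature and minimal boundary. They converge uniformly to the glued metric, and they are harmonically flat on $\{r>1+\delta^2/2\}$. Fix one, $g_0$, for which $m$, the moments $q_\ell$ with $\ell\le L$, and the area radius of the outermost minimal area enclosure of $\Sh$ have changed by less than $\ep^3$. We keep the notation $U$, $m$, $q_\ell$, $r_h$. The enclosure lies inside $\{r=1+\delta^2\}$, because the coordinate spheres of at least this radius are mean convex.

Let $\cD=m-r_h/2$. We may assume $2s-r_h/2\le\|\phi\|_{1/2}^2$, for otherwise there is nothing to prove. Then $\cD\lesssim\ep^2$ by \eqref{eq-m}. We will show
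\be\label{eq-goal}
2\pi\cD\ge(1-o(1))\sum_\ell\Lambda_\ell(s)|q_\ell^0|^2 .
\ee
Subtracting \eqref{eq-m}, and using Lemma \ref{lem-alg} and \eqref{eq-interp}, we then get $2s-r_h/2\ge c\|\phi\|^2_{1/2}$. This is a) and b).

If $\Sh=\emptyset$, then $s,m\lesssim\ep^2$. Apply Proposition \ref{prop-multi} outside $\{r=1+\delta\}$, with $\alpha_\ell=k\lambda q_\ell^0$. Since $L\delta=o(1)$, $\Lambda_\ell(0)=k\lambda$, and the errors are $O^*(\ep^{11/5})$, we obtain \eqref{eq-goal}. From now on, $\Sh\ne\emptyset$.

\medskip
\noindent\underline{Step 2.} We use Bray's conformal flow \cite[Theorems 1--3]{Bray01}. It consists of metrics $g_t=u_t^4g_0$ with $u_t=1+\int_0^tv_{t'}dt'$. The surface $\Sigma(t)$ is the outermost minimal area enclosure, in $g_t$, of the initial horizon. The function $v_t$ vanishes on and inside $\Sigma(t)$, is $g_0$-harmonic outside, and tends to $-a$ at infinity, where $a=e^{-t}$. The surfaces $\Sigma(t)$ are smooth, minimal and nested, and their area is constant. The mass $m(t)$ is nonincreasing and at least $r_h/2$. The maximum principle gives $0\le-v_t<a\le u_t$.

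Let $R(t)$ be the least number $\ge1+\delta^2$ such that $\Sigma(t)$ does not meet $\{r>R(t)\}$. On $\{r>R(t)\}$, the functions $W_t=Uu_t$ and $W^\pm=U(u_t\mp v_t)/2$ are $g_E$-harmonic. Write
$$ W^+=a+\frac{b^+}r+\sum_{\ell\ge1}q^+_\ell r^{-\ell-1},\qquad W^-=\frac{b^-}r+\sum_{\ell\ge1}q^-_\ell r^{-\ell-1}. $$
The moments $q_\ell(t)$ of $W_t$, and the mass, satisfy for almost every $t$
\be\label{eq-ode}
q_\ell=q_\ell^++q_\ell^-,\quad\dot q_\ell=q_\ell^--q_\ell^+,\quad\dot m=-2\tilde m,\quad\text{where }\tilde m=2ab^+\ge0 .
\ee
Put
$$ s_0=\frac m2,\qquad\bar s=s_0e^{2t},\qquad\hat m=\frac{\tilde m}{a^2}. $$
Then $|s_0-s|\lesssim\ep^2$, $b^-/a\le\bar s$ and $\hat m\le2\bar s$. Also, by H\"older's inequality,
\be\label{eq-budget}
2\int_0^\infty\tilde m\,dt\le\cD,\qquad\int_0^\infty a^2\hat m^{3/5}dt\le C\cD^{3/5}\lesssim\ep^{6/5}.
\ee

As in \cite{Bray01}, double the exterior of $\Sigma(t)$. Extend $V=-v_t/u_t$ as an odd harmonic function, and take the metric $(\frac{1+V}2)^4g_t$. This compactifies one end and gives a manifold of mass $\tilde m$. After rescaling, it is capped in the sense of Section \ref{sec-multi}, with $\cG=\frac{1-V}{1+V}$. The double is only Lipschitz along the minimal surface $\Sigma(t)$. We smooth it symmetrically, as in Step 1, apply Proposition \ref{prop-multi}, and pass to the limit.

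Thus Proposition \ref{prop-multi} applies to $a^{-1}W^\pm(\rho x)$ whenever $\rho>R(t)$ and $\bar s\le\rho\lesssim1$. It gives $|q_1^+|\lesssim a\hat m^{3/5}$ and
\be\label{eq-scaled}
\begin{split}
\sum_\ell\big(\langle\alpha_\ell,q_\ell^+\rangle+\langle\beta_\ell,q_\ell^-\rangle\big)\le{}&\Big(2\pi\tilde m\sum_\ell Q_\ell\big(|\alpha_\ell|,|\beta_\ell|;(1+3\delta)\rho,\bar s\big)\Big)^{1/2}\\
&+O^*(\hat m^{3/5}+d^2)\,a\sum_\ell\rho^{\ell+1}(|\alpha_\ell|+|\beta_\ell|).
\end{split}
\ee
We use this in two ranges.
\begin{itemize}
\item \emph{Range I:} $\bar s\le\delta^2$. Here we take $\beta_\ell=0$ and $d=0$.
\item \emph{Range II:} $\delta^2\le\bar s\le2/\delta$. Here $d=|q_1^-|/a$. This range is used only if $s_0\ge\ep^{11/10}$. Then $m(t)=m(1+O^*(\ep^{9/10}))$, so the hypothesis $b+m\ge\delta^3$ holds for all $\rho\le2+C\bar s$.
\end{itemize}

\medskip
\noindent\underline{Step 3.} We show that in both ranges, as long as $\bar s\le1/\delta$,
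\be\label{eq-location}
R(t)<(1+\delta)\max\{1,\bar s\}.
\ee
For $t<0$ set $R(t)=1+\delta^2$ and $W_t=W_0$. Suppose $l=R(t)-R(t-2)>0$, and let $x^*\in\Sigma(t)$ have $|x^*|=R(t)$. On $B_l(x^*)$, $W_{t-2}$ is positive and harmonic, and $e^{-2}W_{t-2}\le W_t\le W_{t-2}$. By Harnack's inequality, $\Sigma(t)$ is a quasi-minimizer of Euclidean perimeter in $B_{l/2}(x^*)$, with an absolute constant. So the standard density estimates hold. For $l'\le l/2$, the surface has Euclidean area at least $cl'^2$ in $B_{l'}(x^*)$, and the region it encloses has volume at least $cl'^3$ there.

Since $W_t\ge a/2$ and $|\Sigma(t)|\le16\pi m^2$, the area bound gives $l\le C\bar s$. Summing a geometric series,
\be\label{eq-crude}
R(t)\le1+\delta^2+C\bar s .
\ee
This proves \eqref{eq-location} in Range I.

In Range II we first bound the dipole. By \eqref{eq-crude}, the estimate for $q_1^+$ in Step 2 holds throughout both ranges. Now $\frac d{dt}(aq_1)=-2aq_1^+$, and $|q_1(0)|\lesssim\ep^2$ by \eqref{eq-q}. So \eqref{eq-budget} gives $a|q_1|\lesssim\ep^{6/5}$. As $a^2=s_0/\bar s$,
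\be\label{eq-dipole}
d\lesssim\ep^{6/5}/s_0+\hat m^{3/5}.
\ee
Call a time in Range II \emph{good} if $\hat m\le\ep^{1/2}$. By \eqref{eq-budget}, the other times have measure $O^*(\ep^{2/5})<\delta^3$. We claim that at a good time,
\be\label{eq-creep}
R(t)\le\max\{R(t-2),\bar s\}+\delta^2 .
\ee

Suppose not. The function $Z=-Uv_t=W^+-W^-$ is subharmonic near $x^*$, lies between $0$ and $2a$, and vanishes inside $\Sigma(t)$. The volume density bound and the mean value inequality, iterated on concentric balls, give
$$ Z(x)\le Ca\big(|x-x^*|/\delta^2\big)^{\vartheta} $$
for an absolute $\vartheta>0$. Take $x=(1+3\delta^n)x^*$, with $n$ a large absolute constant. Then $Z(x)\le a\delta^4$.

On the other hand, apply Proposition \ref{prop-multi}(i) with $\delta^n$ in place of $\delta$ and $\rho=(1+\delta^n)R(t)$. Since $d\lesssim\ep^{1/10}$ and $b^-/a=\bar s+O^*(\ep^{1/2})$, it gives
$$ Z(x)/a=1-\bar s/|x|+O^*(\ep^{1/10})\ge c\delta^3 . $$
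This contradiction proves \eqref{eq-creep}.

Since $R$ is monotone and each time is followed within $\delta^3$ by a good one, we get
$$ R(t)\le\max\{R(t-1),(1+3\delta^3)\bar s\}+\delta^2 . $$
Range II lasts for a time $O(\log\frac1\delta)$. Iterating back to Range I, or to $t<0$, proves \eqref{eq-location}.

\medskip
\noindent\underline{Step 4.} We integrate \eqref{eq-scaled} in time, with $\rho=(1+\delta)\max\{1,\bar s\}$. For each $\ell$, take $x,y,Y$ from \eqref{eq-Y} and \eqref{eq-xy} at $s_0$. Let $z=k(2\mu+1)/N$, so that $z-k=k\mu/N\ge\frac67k$. Define a Lipschitz function of $t$ by
$$ P_\ell=\frac{s_0^{1/2}(x-s_0y)}{Y}\cdot\begin{cases}\bar s^{-1/2}\big(x-y\max\{\bar s,\delta^2\}\big),&\bar s\le1,\\[3pt](x-y)\dfrac{\bar s^{-z/2}-\delta^{z/2}}{1-\delta^{z/2}},&1\le\bar s\le1/\delta,\end{cases} $$
and set $A_\ell=(P_\ell-\dot P_\ell)/2$ and $B_\ell=-(P_\ell+\dot P_\ell)/2$. Then $A_\ell,B_\ell\ge0$, and $B_\ell=0$ in Range I. Also $P_\ell=0$ at $\bar s=1/\delta$, and $\rho^{\ell+1}(A_\ell+B_\ell)\lesssim a$. We claim
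\be\label{eq-P}
\begin{gathered}
P_\ell(0)=(1+o(1))\Lambda_\ell(s_0),\\
2\int Q_\ell(A_\ell,B_\ell;(1+3\delta)\rho,\bar s)\,dt\le(1+o(1))\Lambda_\ell(s_0).
\end{gathered}
\ee
The first statement is immediate from \eqref{eq-Lambda}.

For the second, since $L\delta=o(1)$ and all terms of $Q_\ell$ are nonnegative, we may replace $(1+3\delta)\rho$ by $\max\{1,\bar s\}$. Omit the constant factor in $P_\ell$, and note that $2\,dt=d\bar s/\bar s$. For $\bar s\le1$ we have $A_\ell\le x\bar s^{-1/2}$ and $B_\ell\le y\bar s^{1/2}$. These times contribute at most
$$ \frac1k\int_{s_0}^1\Big(\frac{x^2}{\lambda\bar s^2}+\lambda y^2+2xy\,\bar s^{k-1}\Big)d\bar s=\frac{1-s_0}{ks_0}\Big(\frac{x^2}\lambda+\lambda s_0y^2+2s_0\omega xy\Big). $$
For $\bar s\ge1$, we have $Q_\ell=\bar s^k(N\dot P_\ell+kP_\ell)^2/(k\mu(\mu-2))$. These times contribute at most
$$ (1+o(1))\frac{(Nz-k)^2(x-y)^2}{k\mu(\mu-2)(z-k)}=(1+o(1))\frac{(x-y)^2}{c_\ell}. $$
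The total is at most $(1+o(1))Y/s_0$. Restoring the constant factor proves \eqref{eq-P}.

By \eqref{eq-ode},
\be\label{eq-dual}
-\frac d{dt}\Big(P_\ell\langle q_\ell,q_\ell^0\rangle\Big)=2\langle A_\ell q_\ell^0,q_\ell^+\rangle+2\langle B_\ell q_\ell^0,q_\ell^-\rangle .
\ee
Sum over $\ell$, apply \eqref{eq-scaled} with $\alpha_\ell=A_\ell q^0_\ell$ and $\beta_\ell=B_\ell q_\ell^0$, and integrate in $t$. There are two cases.
\begin{itemize}
\item If $s_0\ge\ep^{11/10}$, integrate up to $\bar s=1/\delta$, where $P_\ell=0$. By \eqref{eq-budget} and \eqref{eq-dipole}, the error is
$$ \lesssim\ep\int a^2(\hat m^{3/5}+d^2)\,dt\lesssim\ep\big(\ep^{6/5}+\ep^{12/5}/s_0\big)\lesssim\ep^{11/5}. $$
\item If $s_0<\ep^{11/10}$, integrate over Range I only. The error is again $O^*(\ep^{11/5})$. At the final time, $W_t$ is positive and harmonic on $\{r>1+\delta\}$, so $|q_\ell|\lesssim a$. The boundary term is thus $O^*(\ep a^2)=O^*(\ep s_0)=O^*(\ep^{21/10})$.
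\end{itemize}
Let $\mathcal S=\sum_\ell\Lambda_\ell(s_0)|q_\ell^0|^2$, so that $\mathcal S\ge c\ep^2$. In both cases, the Cauchy--Schwarz inequality, \eqref{eq-q}, \eqref{eq-budget} and \eqref{eq-P} give
$$ (1-o(1))\,\mathcal S\le(2\pi\cD)^{1/2}\mathcal S^{1/2}+O^*(\ep^{21/10}). $$
Since $\Lambda_\ell(s_0)=(1+o(1))\Lambda_\ell(s)$, this is \eqref{eq-goal}. The proof of Theorem \ref{thm-main} is complete. \qed

\section{Small mean curvature, and applications}\label{sec-app}

The next proof adapts Bray's monotonicity of the Hawking mass of isoperimetric surfaces \cite{Bray97} to minimizers with prescribed mean curvature, for which $\Sigma$ is a barrier. Such minimizers were used in connection with the Penrose inequality by Zhu \cite{Zhu}.

\begin{proof}[Proof of Theorem \ref{thm-small}]
For $0<h<H_o$, minimize $\cA_h(D)=|\p D|-h\Vol(D)$ among regions $D$ enclosing $\Sh$, where $\p D$ is the outer boundary. Both $\Sh$ and $\Sigma$ are strict barriers. So a minimizer $D_h$ exists, and its boundary is a smooth interior surface of mean curvature $h$. Submodularity of perimeter gives $D_{h'}\subset D_h$ for $h'<h$.

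Let $D_h^0$ be the component of $D_h$ containing $\Sh$, and put $S_h=\p D_h^0$ and $A(h)=|S_h|$. The complement of $D_h$ is connected, since filling in a cavity lowers $\cA_h$. So the complement of $D_h^0$ is connected, and $b_1(\Omega)=0$ implies that $S_h$ is connected. If $D\supset D_h^0$, then $|\p(D\cup D_h)|\ge|\p D_h|$, and hence $|\p D|\ge|\p(D\cap D_h)|\ge A(h)$. Thus $A$ is nondecreasing, and $|\Sh|\le A(h)\le|\Sigma|$.

Fix $h$, and write $A=A(h)$ and $Q=4\pi-\frac34h^2A$. Then $Q>0$, since $\tau^2\le\frac13$. By the Gauss equation and the Gauss--Bonnet theorem,
$$ -\int_{S_h}\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)\le Q . $$
For $h'<h$, the set $E_{h'}=D_{h'}\cap D_h^0$ minimizes $\cA_{h'}$ among subregions of $D_h^0$. Let $V(h')=\Vol(D_h^0\setminus E_{h'})$. The minimum value is a concave function of $h'$, with derivative $-\Vol(E_{h'})$ almost everywhere. Compare $E_{h'}$ with the inner parallel set of $D_h^0$ at distance $(h-h')A/Q$. The second variation formula gives
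$$ \int_{h'}^hV=\cA_{h'}(D_h^0)-\cA_{h'}(E_{h'})\ge(1-o(1))\frac{(h-h')^2A^2}{2Q}\quad\text{as }h'\to h . $$
So $\limsup_{h'\to h}V(h')/(h-h')\ge A^2/Q$. Also
$$ A(h)-A(h')\ge A(h)-|\p E_{h'}|\ge h'V(h'). $$
Hence $A'(h)\ge hA^2/Q$ wherever the derivative exists.

The function $\sqrt A\,(1-h^2A/16\pi)$ is nondecreasing in $A$ as long as $3h^2A\le16\pi$, which holds here. Along $A=A(h)$, the singular part of its derivative is therefore nonnegative. The absolutely continuous part is
$$ \frac{Q}{8\pi\sqrt A}A'-\frac{hA^{3/2}}{8\pi}\ge0 . $$
Letting $h\to0$ and $h\to H_o$, and using the monotonicity in $A$ once more, we get $\sqrt{|\Sh|}\le\sqrt{|\Sigma|}\,(1-\tau^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-positive}]
Let $\ep_*$ be the constant $\ep_0$ of Theorem \ref{thm-main} for $\tau_0=1/\sqrt3$. If $\tau\ge\tau_0$, that theorem gives both inequalities. If $\tau<\tau_0$, then a) holds strictly, and b) is Theorem \ref{thm-small}. If $\mh(\Sigma)=0$ in a), then $\tau=1$ and so $\phi=0$. Thus $\Sigma$ is round with $H_o=2/r_o$, and $\Omega$ is a Euclidean ball by the rigidity statement in \cite{ST}.
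\end{proof}

We end with the example. It uses the fact, observed by Jauregui \cite{Jauregui}, that the mean curvature of a fill-in can be lowered. We include the short argument.

\begin{prop}\label{prop-example}
There are metrics of nonnegative scalar curvature on the $3$-ball whose boundaries have positive Gauss curvature, constant mean curvature, and arbitrarily large $\tau$.
\end{prop}

\begin{proof}
Let $\Omega=\{x_1^2+x_2^2+x_3^2/l^2\le1\}$ with $l\ge1$. Its boundary has positive Gauss curvature and $H_E>1$. Let $\psi$ be a positive smooth extension of $(H_E-1)/4$, and let $\varrho$ be the distance to $\p\Omega$. For $C$ large, $v=\psi\varrho-C\varrho^2$ is superharmonic near $\p\Omega$ and positive just inside it. Let $\Psi$ be smooth, concave and nondecreasing, with $\Psi(t)=t$ near $0$ and $\Psi$ constant beyond a sufficiently small value. Then $u=1+\Psi(v)$, extended by a constant, is superharmonic on $\Omega$. So $u^4g_E$ has nonnegative scalar curvature. It induces the same boundary metric as $g_E$, and its mean curvature is $H_E-4\psi=1$. Hence $\tau^2=|\p\Omega|/16\pi$, which tends to infinity with $l$.
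\end{proof}

\end{document}
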